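\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\res}{\upharpoonright}
\newcommand{\w}{\omega_1}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\MA}{\textsf{MA}}
\newcommand{\PFA}{\textsf{PFA}}

\begin{document}

\title{Minimal Aronszajn Lines Which Are Not Countryman}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that it is consistent that Martin's axiom holds, any two normal Aronszajn trees are club isomorphic, and there are $2^{\w}$ many pairwise incompatible minimal Aronszajn lines, none of which contains a Countryman line. We also show that $\Diamond$ does not imply the existence of a minimal Suslin line, so that $\Diamond^+$ cannot be weakened to $\Diamond$ in a theorem of Baumgartner.
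\end{abstract}

\maketitle

An uncountable linear order is \emph{minimal} if it embeds into each of its uncountable suborders. Baumgartner \cite{B82} obtained a minimal Suslin line from $\Diamond^+$ (his argument was corrected by Soukup \cite{Soukup}), and asked whether $\Diamond$ is enough. Cummings-Eisworth-Moore \cite{CEM} showed that $\Diamond$ does give a minimal Aronszajn line, but their line is Countryman and hence not Suslin. Some hypothesis is needed, since by Moore \cite{M07} there may be no minimal Aronszajn line at all. On the side of forcing axioms, $\MA_{\w}$ implies that every Countryman line is minimal (\cite[Theorem 2.1.12]{walks}; see also \cite{MT}). Under \PFA\ every Aronszajn line contains a Countryman line (Moore \cite{M06}), so the minimal Aronszajn lines are exactly the Countryman lines. Moore-Todorcevic \cite{MT} recently raised the general problem of determining which structure theorems of this kind need more than $\MA_{\w}$. They, and independently Polymeris \cite{Polymeris}, proved that $\MA_{\w}$ is consistent with $2^{\w}$ many pairwise incompatible Countryman lines, whose trees are pairwise not club isomorphic. This leaves the question of whether $\MA_{\w}$ suffices for the classification of the minimal Aronszajn lines.

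We show that it does not, even together with the statement of Abraham-Shelah \cite{AS85} that any two normal Aronszajn trees are club isomorphic. In our model there are $2^{\w}$ many pairwise incompatible minimal Aronszajn lines, each isomorphic to its reverse and therefore without a Countryman suborder. A line with no Countryman suborder was already known to be consistent with $\MA_{\w}$ (see Moore \cite{Mclub}), and the new point is minimality. All of our lines come from a single coherent tree. Each set $S \subseteq \w$ determines a lexicographic ordering of this tree, in which the orientation at a node is the parity of the number of coordinates in $S$ where the node differs from a reference sequence. We force embeddings which respect these parities, while preserving that no subtree makes them constant. We also answer Baumgartner's question for Suslin lines: $\Diamond$ does not imply that a minimal one exists.

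Section 1 introduces the parity orderings and proves their basic properties. Section 2 treats minimal lines under $\Diamond$, and includes a simple example of how parity makes a minimal line embed its reverse. Section 3 contains the main theorem, and does not depend on Section 2.

\section{Coherent trees and parity orderings}

We refer to \cite{T84} for background on trees and linear orders. Unless stated otherwise, a \emph{tree} is a subset of ${}^{<\w}\omega$ which is closed under initial segments, ordered by inclusion. We write $|t|$ for the length of $t$, $T(\alpha)$ for level $\alpha$ of $T$, and $T \res E$ for the set of nodes with length in $E$. If $s$ and $t$ are incomparable, $\Delta(s,t)$ is the first coordinate where they differ. A \emph{subtree} is an uncountable downwards closed subset. An $\w$-tree is \emph{pruned} if every node has extensions on all higher levels, and \emph{normal} if in addition every node has two incomparable extensions. Every normal Aronszajn tree in the abstract sense is isomorphic to one of these. Two such trees are \emph{club isomorphic} if their restrictions to some club are isomorphic. If $X$ is an uncountable subset of an $\w$-tree, the nodes with uncountably many extensions in $X$ form a pruned subtree, which we call the subtree \emph{generated} by $X$.

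An \emph{Aronszajn line} is an uncountable linear order containing no copy of $\w$, of its reverse $\w^*$, or of an uncountable set of reals. Any lexicographic ordering of an uncountable antichain of an Aronszajn tree is an Aronszajn line. A \emph{Suslin line} is a non-separable linear order in which every family of pairwise disjoint non-empty open intervals is countable. Every Suslin line has an Aronszajn suborder. A \emph{Countryman line} is an uncountable linear order whose square is a union of countably many chains. Two linear orders are \emph{incompatible} if no uncountable order embeds into both. A Countryman line is incompatible with its reverse \cite{Sh76}. So a minimal line which embeds its reverse has no Countryman suborder.

Throughout, $M$ denotes a countable elementary submodel of $H(\theta)$, for a large regular $\theta$, which contains the objects fixed in advance.

\begin{lemma}\label{incomp}
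Let $T_0,\ldots,T_{m-1} \in M$ be Aronszajn trees and let $\delta = M \cap \w$. Suppose that $\langle y^\xi : \xi \in H \rangle \in M$, where $H \subseteq \w$ is uncountable and $y^\xi \in \prod_{k<m} T_k(\xi)$. Then for any $x \in \prod_{k<m} T_k(\delta)$ there is an uncountable $I \subseteq H$ in $M$ such that $y^\xi_k$ and $x_k$ are incomparable for all $\xi \in I$ and $k < m$.
\end{lemma}

\begin{proof}
Working in $M$, choose for each $\gamma < \w$ a tuple $z^\gamma \in \prod_k T_k(\gamma)$ such that the set $I_\gamma$ of $\xi \in H$ with $z^\gamma_k \subseteq y^\xi_k$ for all $k$ is uncountable. By \cite{BMR}, any uncountable family of pairwise disjoint finite subsets of a tree with no uncountable chain has two members between which there are no comparabilities. Apply this to the disjoint union of the trees $T_k$. By $\w \to (\w,\omega)^2$, there is a set $\Gamma \in M$ of $m+1$ countable ordinals such that $z^\gamma_k$ and $z^{\gamma'}_k$ are incomparable for all $k$ and all distinct $\gamma,\gamma' \in \Gamma$. Each $x_k$ extends $z^\gamma_k$ for at most one $\gamma \in \Gamma$. So for some $\gamma \in \Gamma$ no $x_k$ extends $z^\gamma_k$, and we let $I := I_\gamma$.
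\end{proof}

For binary sequences $s$ and $t$, let $D(s,t)$ be the set of coordinates in their common domain where they differ. For a finite set $v \subseteq \w$, let $t+v$ be the result of changing the values of $t$ on $v \cap |t|$. A sequence $\langle b_\alpha : \alpha < \w \rangle$ with $b_\alpha \in {}^\alpha 2$ is \emph{coherent} if all the sets $D(b_\alpha,b_\beta)$ are finite. Its \emph{tree} is
$$
T := \{ b_\alpha + v : \alpha < \w, \ v \in [\alpha]^{<\omega} \},
$$
which is a normal $\w$-tree. Fix such a sequence and its tree $T$ for the rest of this section. The following is immediate from the pressing down lemma.

\begin{lemma}\label{press}
If $s_\xi, t_\xi \in T(\xi)$ for stationarily many $\xi$, then there is a finite set $v$ such that $D(s_\xi,t_\xi) = v$ for stationarily many $\xi$.
\end{lemma}

Let $S \subseteq \w$. For finite $v \subseteq \w$, $t \in T$, and $\alpha < \beta < \w$, define
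$$
\pi_S(v) := |v \cap S| \bmod 2, \qquad e_S(t) := \pi_S(D(t,b_{|t|})), \qquad c_S(\alpha,\beta) := e_S(b_\beta \res \alpha).
$$
Values of these functions are always added modulo $2$. Note that
\begin{equation}\label{flip}
e_S(t+v) = e_S(t) + \pi_S(v) \quad \text{whenever } v \subseteq |t|.
\end{equation}

\begin{definition}
A set $S \subseteq \w$ is \emph{alternating} if for all uncountable $A, B \subseteq \w$ and all $i < 2$ there are $\alpha \in A$ and $\beta \in B$ with $\alpha < \beta$ and $c_S(\alpha,\beta) = i$.
\end{definition}

\begin{lemma}\label{suslin}
If $T$ is Suslin, then every uncountable $S \subseteq \w$ is alternating.
\end{lemma}

\begin{proof}
Let $A$, $B$, and $i$ be given. As $T$ is Suslin, the set $\{ b_\beta : \beta \in B \}$ is dense above some node $u$. Fix $\zeta \in S$ and $\alpha \in A$ with $|u| \le \zeta < \alpha$, and an extension $t \in T(\alpha)$ of $u$. Replacing $t$ by $t + \{\zeta\}$ if necessary, we have $e_S(t) = i$. Now choose $\beta \in B$ such that $b_\beta$ properly extends $t$.
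\end{proof}

\begin{lemma}\label{both}
Suppose that $S$ is alternating.
\begin{enumerate}
\item If $U$ is a subtree of $T$, then $e_S$ takes both values on $U(\alpha)$ for all but countably many $\alpha$. In particular, $T$ is Aronszajn.
\item If $S \in M$, $\delta = M \cap \w$, $A \in M$ is an uncountable subset of $\w$, and $i < 2$, then $c_S(\alpha,\delta) = i$ for some $\alpha \in A \cap \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $e_S$ has constant value $j$ on $U(\alpha)$ for all $\alpha$ in an uncountable set $A$. Choose $u_\beta \in U(\beta)$ for each $\beta$. By Lemma \ref{press}, there are a finite $v$ and an uncountable $B$ such that $b_\beta = u_\beta + v$ for $\beta \in B$. We may assume that $v \subseteq \min(A)$. Then $c_S(\alpha,\beta) = j + \pi_S(v)$ whenever $\alpha \in A$, $\beta \in B$, and $\alpha < \beta$, which is a contradiction.

(2) The set of $\beta$ for which no $\alpha \in A \cap \beta$ satisfies $c_S(\alpha,\beta) = i$ is countable and belongs to $M$. Hence it does not contain $\delta$.
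\end{proof}

\begin{lemma}\label{fail}
If $S$ is not alternating, then there is an uncountable $A \subseteq \w$ such that for every limit ordinal $\delta < \w$ there is $\gamma < \delta$ for which $c_S(\cdot,\delta)$ is constant on $A \cap [\gamma,\delta)$.
\end{lemma}

\begin{proof}
Fix uncountable $A$ and $B$ and $j < 2$ such that $c_S(\alpha,\beta) = j$ whenever $\alpha \in A$, $\beta \in B$, and $\alpha < \beta$. Given $\delta$, choose $\beta \in B$ above $\delta$ and $\gamma < \delta$ with $v := D(b_\delta,b_\beta) \subseteq \gamma$. By (\ref{flip}), $c_S(\alpha,\delta) = j + \pi_S(v)$ for all $\alpha \in A \cap [\gamma,\delta)$.
\end{proof}

\begin{definition}
For incomparable $s, t \in T$ with $\zeta = \Delta(s,t)$, let $s <_S t$ if $s(\zeta) = e_S(s \res \zeta)$.
\end{definition}

This is a lexicographic ordering, so it linearly orders each antichain of $T$. By (\ref{flip}), if $s <_S t$ and $v \subseteq \Delta(s,t)$ is finite, then
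\begin{equation}\label{orient}
s+v <_S t+v \iff \pi_S(v) = 0.
\end{equation}

\begin{lemma}\label{far}
Suppose that $S \triangle S'$ is alternating and $L \subseteq T$ is an antichain. Then $(L,<_S)$ and $(L,<_{S'})$ are incompatible.
\end{lemma}

\begin{proof}
Suppose that $X \subseteq L$ is uncountable and $h : (X,<_S) \to (L,<_{S'})$ is strictly increasing. For each $\xi < \w$ choose $x_\xi \in X$ such that $x_\xi$ and $h(x_\xi)$ both have length at least $\xi$. Fix a finite $v$ and an uncountable $H$ such that $h(x_\xi) \res \xi = (x_\xi \res \xi) + v$ for $\xi \in H$. Let $W$ be the subtree generated by $\{ x_\xi \res \xi : \xi \in H \}$.

Say that $t$ \emph{splits} in a subtree if both $t^\frown 0$ and $t^\frown 1$ belong to it. Suppose that $t$ splits in $W$ and $v \subseteq |t|$. Choose $\xi, \eta \in H$ with $t^\frown 0 \subseteq x_\xi \res \xi$ and $t^\frown 1 \subseteq x_\eta \res \eta$. Then $x_\xi <_S x_\eta$ iff $e_S(t) = 0$, and $h(x_\xi) <_{S'} h(x_\eta)$ iff $e_{S'}(t+v) = 0$. Therefore
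$$
e_{S \triangle S'}(t) = e_S(t) + e_{S'}(t) = \pi_{S'}(v),
$$
a value which does not depend on $t$.

By Lemmas \ref{both}(1) and \ref{press}, there is a finite set $w$ with $\pi_{S \triangle S'}(w) = 1$ such that $W' := \{ t \in W : t+w \in W \}$ is uncountable. Since $T$ is Aronszajn, some $t$ with $v \cup w \subseteq |t|$ splits in the subtree $W'$. Then $t$ and $t+w$ both split in $W$, and $e_{S \triangle S'}$ takes different values on them. This is a contradiction.
\end{proof}

\section{Minimal lines and diamond}

This section shows that $\Diamond$ is too weak to produce a minimal Suslin line, although it does produce a minimal line which is not Countryman.

\begin{thm}\label{nosuslin}
Assume \textsf{CH}. Then $\add(\w,\omega_2)$ forces that $\Diamond$ holds and there is no minimal Suslin line.
\end{thm}

We will use the following theorem of Baumgartner \cite[Lemma 3.1]{B85}: if $R$ is an abstract $\w$-tree, then any subtree of $R$ in a countably closed forcing extension contains a subtree from the ground model.

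\begin{lemma}\label{trap}
Let $L$ be a line which is both Aronszajn and Suslin. Suppose that $h : L \to L$ is a strictly increasing function in a countably closed forcing extension of $V$. Then in $V$ there is an uncountable family of pairwise disjoint finite subsets of $L$, each of which meets the range of $h$.
\end{lemma}

\begin{proof}
In $V$, write $L$ as the union of an increasing and continuous sequence $\langle L_\alpha : \alpha < \w \rangle$ of countable sets, with $L_0 = \emptyset$. An \emph{$\alpha$-gap} is a maximal convex subset of $L$ disjoint from $L_\alpha$. There are only countably many $\alpha$-gaps, for otherwise a set containing one point from each would be an uncountable suborder which embeds into the reals. So the triples $(\alpha,I,J)$, where $I$ and $J$ are $\alpha$-gaps, form an $\w$-tree when ordered by increasing $\alpha$ and reverse inclusion. The triples for which $h[I] \cap J \ne \emptyset$ form a subtree. By Baumgartner's theorem, it contains a subtree $W \in V$.

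Work in $V$. For $x, x' \in L$, let $x \sim x'$ if only countably many $(\alpha,I,J) \in W$ have $I$ lying strictly between $x$ and $x'$. Since each point lies in an $\alpha$-gap for only countably many $\alpha$, this is an equivalence relation with convex classes.

We claim that there are uncountably many classes. If not, then since $L$ contains neither $\w$ nor $\w^*$, there is a countable set $B$ whose intersection with each class is cofinal and coinitial in that class. Choose $\alpha$ such that $B \subseteq L_\alpha$ and $\alpha$ is above the level of every triple in $W$ whose first gap lies between two equivalent members of $B$. Take $(\alpha,I,J) \in W$. A point of $I$ lies between two equivalent members of $B$. As $I$ is convex and disjoint from $B$, so does all of $I$. This contradicts the choice of $\alpha$.

Fix an uncountable set $X$ of pairwise inequivalent points. For $x \in X$, let $K_x$ be the set of $y \in L$ such that for all $(\alpha,I,J) \in W$:
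\begin{enumerate}
\item if $I < x$, then some member of $J$ is less than $y$;
\item if $x < I$, then some member of $J$ is greater than $y$.
\end{enumerate}
Each $K_x$ is convex, and in the extension $h(x) \in K_x$. Suppose that $x < x'$ are in $X$ and $y \in K_x \cap K_{x'}$. Choose $(\alpha,I,J) \in W$ with $x < I < x'$ and $y \in L_\alpha$. Then $y$ lies between two members of $J$, so $y \in J$, which is impossible. Thus the sets $K_x$ are pairwise disjoint. Since $L$ is Suslin, all but countably many of them have at most two elements.
\end{proof}

We now prove Theorem \ref{nosuslin}. It is well known that $\add(\w,\omega_2)$ forces $\Diamond$. Suppose that $L$ is a minimal Suslin line in the extension $V[G]$. Then $L$ embeds into an Aronszajn suborder of itself, so it is Aronszajn, and we may take its underlying set to be $\w$. By the $\omega_2$-c.c., $L$ belongs to an intermediate model $V'$ over which $V[G]$ is again an extension by $\add(\w,\omega_2)$. In $V'$ the line $L$ is Aronszajn and Suslin. Let $Y \subseteq \w$ be one of the Cohen subsets added over $V'$. By genericity, $Y$ is uncountable, and every uncountable family of pairwise disjoint finite sets in $V'$ has a member disjoint from $Y$. By Lemma \ref{trap}, $L$ does not embed into $Y$. This contradiction completes the proof.

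\smallskip

The next theorem is obtained by reordering the tree of Cummings-Eisworth-Moore, and the embeddings in its proof are adapted from theirs.

\begin{thm}
Assume $\Diamond$. Then there is a minimal Aronszajn line which is neither Suslin nor Countryman.
\end{thm}

\begin{proof}
By \cite[Section 3]{CEM}, there is a set $R$ of sequences of natural numbers of countable successor length, closed under initial segments of successor length, which is a special Aronszajn tree and satisfies:
\begin{enumerate}
\item $R$ is closed under changing finitely many values at successor coordinates;
\item if $s,t \in R$, $|s| < |t|$, and $k < \omega$, then $R$ contains the extension $s *_k t$ of $s$ of length $|t|$ whose value at each $\xi \ge |s|$ is $t(\xi)+k$;
\item every subtree of $R$ contains a set of the form
$$
R[s,n] := \{ t \in R : s \subseteq t \text{ and } t(\xi) \ge n \text{ whenever } |s| \le \xi < |t| \},
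$$
where $s \in R$ and $n < \omega$.
\end{enumerate}
Order $\omega$ by $\cdots \lhd 5 \lhd 3 \lhd 1 \lhd 0 \lhd 2 \lhd 4 \lhd \cdots$. Adding $k$ preserves $\lhd$ if $k$ is even and reverses it if $k$ is odd. Order incomparable members of $R$ lexicographically using $\lhd$, and let $L$ be an uncountable antichain of $R$. The subtree generated by $L$ is special, so it has an uncountable antichain. This gives uncountably many disjoint infinite convex subsets of $L$, so $L$ is not Suslin.

Let $Y \subseteq L$ be uncountable. Fix $R[s,n]$ contained in the downward closure of $Y$, and let $\gamma := |s|+\omega+1$. By (1) and (2), the members of $R[s,n]$ of length $\gamma$ contain a copy of the rationals. Given $k \ge n$, fix a map $\varphi$ from the countably many members of $R$ of length $\gamma$ into this copy, strictly increasing if $k$ is even and strictly decreasing if $k$ is odd. For $x \in L$, choose an extension $x' \in R$ of length greater than $\gamma$. Then $\varphi(x' \res \gamma) *_k x'$ is in $R[s,n]$, so it has an extension $h(x) \in Y$. The map $h : L \to Y$ is strictly increasing if $k$ is even and strictly decreasing if $k$ is odd. Thus $L$ is minimal and embeds its reverse.
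\end{proof}

\section{Minimal lines under Martin's axiom}

Our main theorem is the following.

\begin{thm}\label{main}
If \textsf{ZFC} is consistent, then so is \textsf{ZFC} together with the following statements:
\begin{enumerate}
\item Martin's axiom holds and $2^\omega = 2^{\w} = \omega_2$;
\item any two normal Aronszajn trees are club isomorphic;
\item there are $2^{\w}$ many pairwise incompatible minimal Aronszajn lines, each of which is isomorphic to its reverse.
\end{enumerate}
\end{thm}

None of the lines in (3) has a Countryman suborder. So (1) and (2) do not imply that every minimal Aronszajn line is Countryman, nor that the Aronszajn lines have a basis of size less than $2^{\w}$.

Let $T$ be the tree of a coherent sequence, $U$ a subtree of $T$, and $S \subseteq \w$. An \emph{$S$-embedding of $T$ into $U$} is a length-preserving function $f : T \res E \to U \res E$, for some uncountable $E \subseteq \w$, which commutes with restrictions to levels in $E$ and is strictly $<_S$-increasing on each level. We will derive Theorem \ref{main} from the next result.

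\begin{thm}\label{model}
Assume \textsf{GCH} and $\Diamond$, and let $\mathcal A$ be the family of all uncountable subsets of $\w$. Then there are a coherent sequence with tree $T$ and a cardinal-preserving forcing extension in which (1) and (2) of Theorem \ref{main} hold, and for every $S \in \mathcal A$:
\begin{enumerate}
\item[(a)] $S$ is alternating;
\item[(b)] there is an $S$-embedding of $T$ into each of its pruned subtrees.
\end{enumerate}
\end{thm}

To deduce Theorem \ref{main}, fix in the ground model a family $\mathcal B \subseteq \mathcal A$ of size $\omega_2$ whose members have pairwise uncountable symmetric differences, and work in the extension. The tree $T$ is Aronszajn by Lemma \ref{both}(1), so by Martin's axiom it has an uncountable antichain $L$. For $S \in \mathcal B$, let $L_S := (L,<_S)$. These Aronszajn lines are pairwise incompatible by Lemma \ref{far}.

We claim that $L_S$ embeds into $(Y,<_S)$ for every uncountable antichain $Y \subseteq T$. Let $f : T \res E \to U \res E$ be an $S$-embedding into the subtree $U$ generated by $Y$. For $x \in L$, choose an extension $x' \in T \res E$ of $x$ and an extension $h(x) \in Y$ of $f(x')$. Suppose that $x <_S y$ are in $L$, and let $\gamma := \min(|x'|,|y'|)$. Then $x' \res \gamma <_S y' \res \gamma$, so $f(x') \res \gamma <_S f(y') \res \gamma$, and hence $h(x) <_S h(y)$. This proves the claim, and in particular $L_S$ is minimal.

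Now fix $\zeta \in S$ and a node $u \in T(\zeta+1)$ with uncountably many extensions in $L$. By (\ref{orient}), the map $x \mapsto x + \{\zeta\}$ reverses $<_S$ on these extensions, and its range is an antichain. By the claim, $L_S$ embeds into $L_S^*$, and so $L_S^*$ embeds into $L_S$. Since $L_S$ has two uncountable subsets one of which lies entirely below the other, $L_S + L_S^*$ embeds into $L_S$. Therefore the lines $L_S + L_S^*$ for $S \in \mathcal B$ are minimal, pairwise incompatible, and isomorphic to their reverses.

\smallskip

The rest of the section proves Theorem \ref{model}. Until the final construction, $T$ is the tree of an arbitrary coherent sequence. We first isolate a property of forcings which preserves alternating sets. It is similar in spirit to the Y-properness of Chodounsk\'y-Zapletal \cite{CZ}.

\begin{definition}
A forcing $\p$ is \emph{broad} if for club many $M$, with $\delta = M \cap \w$, every $p \in \p \cap M$ has an extension $q$ with the following property. Suppose that $Z \in M$ is a subset of $\p \times \w$, $r \le q$, and $(r,\beta) \in Z$ for some $\beta \ge \delta$. Then there is an uncountable $A \subseteq \w$ in $M$ such that for every $\alpha \in A \cap \delta$, some $r' \in \p \cap M$ with $(r',\alpha) \in Z$ is compatible with $r$.
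\end{definition}

\begin{lemma}\label{broad}
A broad forcing is proper and preserves that a given set $S$ is alternating.
\end{lemma}

\begin{proof}
Let $M$, $p$, and $q$ be as in the definition. Taking $Z = \mathcal D \times \w$ for dense open sets $\mathcal D \in M$ shows that $q$ is $(M,\p)$-generic.

Suppose that $S \in M$ is alternating and $\dot A \in M$ is a name for an uncountable subset of $\w$. Consider $r \le q$, $\gamma < \delta$, and $i < 2$. Extending $r$, assume that it forces some $\beta \ge \delta$ into $\dot A$. Apply the definition to
$$
Z := \{ (r',\alpha) : \alpha \ge \gamma \text{ and } r' \Vdash \alpha \in \dot A \}
$$
to get a set $A$. By Lemma \ref{both}(2), there is $\alpha \in A \cap \delta$ with $c_S(\alpha,\delta) = i$. Then $\alpha \ge \gamma$ and some extension of $r$ forces $\alpha \in \dot A$. Hence $q$ forces that $c_S(\cdot,\delta)$ takes both values on $\dot A \cap [\gamma,\delta)$ for every $\gamma < \delta$. Now apply Lemma \ref{fail} in the extension.
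\end{proof}

The next proof follows the pattern of the theorem on preserving a Suslin tree (see \cite{Miyamoto}).

\begin{lemma}\label{iterate}
Let $\langle \p_\mu : \mu \le \lambda \rangle$ be a countable support iteration of proper forcings, where $\lambda$ is a limit ordinal. If $\p_\mu$ forces that $S$ is alternating for all $\mu < \lambda$, then so does $\p_\lambda$.
\end{lemma}

\begin{proof}
We use the properness extension lemma \cite[Section 2]{Abraham}. It states that if $\mu < \nu \le \lambda$ are in $M$, and $q$ is $(M,\p_\mu)$-generic and forces that $\dot p \in \p_\nu \cap M$ and $\dot p \res \mu \in \dot G_\mu$, then there is an $(M,\p_\nu)$-generic $q'$ with $q' \res \mu = q$ which forces $\dot p \in \dot G_\nu$.

Let $p \in \p_\lambda$ and let $\dot A$ be a name for an uncountable subset of $\w$. Fix $M$ containing these objects and $S$, and let $\delta := M \cap \w$. Choose an increasing sequence $\langle \delta_n : n < \omega \rangle$ cofinal in $\delta$, and an increasing sequence $\langle \mu_n : n < \omega \rangle$ cofinal in $M \cap \lambda$ of members of $M$, with $\mu_0 = 0$. We define $(M,\p_{\mu_n})$-generic conditions $q_n$ and $\p_{\mu_n}$-names $\dot p_n$ such that $q_{n+1} \res \mu_n = q_n$ and $q_n$ forces:
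\begin{enumerate}
\item $\dot p_n \in \p_\lambda \cap M$, $\dot p_n \res \mu_n \in \dot G_{\mu_n}$, and $\dot p_n \le \dot p_{n-1}$, where $\dot p_{-1} = \check p$;
\item for some $\alpha \in [\delta_n,\delta)$ with $c_S(\alpha,\delta) = n \bmod 2$, the condition $\dot p_n$ forces in $\p_\lambda$ that $\alpha \in \dot A$.
\end{enumerate}

Let $q_0$ be trivial. Suppose that $q_n$ is defined and forces $\dot p_{n-1} \res \mu_n \in \dot G_{\mu_n}$. Let $G$ be a $\p_{\mu_n}$-generic filter containing $q_n$, and let $p' \in M$ be the value of $\dot p_{n-1}$. Let $A'$ be the set of $\alpha \ge \delta_n$ such that some $p'' \le p'$ with $p'' \res \mu_n \in G$ forces $\alpha \in \dot A$. Then $A' \in M[G]$, and $A'$ is uncountable by the genericity of $G$. Also $M[G] \cap \w = \delta$ and $M[G] \cap \p_\lambda \subseteq M$. By Lemma \ref{both}(2) in $V[G]$, there is $\alpha \in A' \cap \delta$ with $c_S(\alpha,\delta) = n \bmod 2$, and it has a witness $p''$ in $M$. Let $\dot p_n$ name such a witness. Obtain $q_{n+1}$ by applying the extension lemma to $q_n$ and $\dot p_n \res \mu_{n+1}$.

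Exactly as in the proof that properness is preserved, $\bigcup_n q_n$ forces that $p$ and every $\dot p_n$ are in $\dot G_\lambda$. So it forces that $c_S(\cdot,\delta)$ takes both values on $\dot A \cap [\gamma,\delta)$ for every $\gamma < \delta$, and we are done by Lemma \ref{fail}.
\end{proof}

We will use three kinds of broad forcings. The first is essentially the forcing of Abraham-Shelah \cite{AS85} for adding a club isomorphism, and the second is a version of it which respects parity.

\begin{definition}
Let $T_0$ and $T_1$ be Aronszajn trees and $C$ a club of countable limit ordinals. Let $\mathbb I(T_0,T_1,C)$ consist of all pairs $p = (F_p,f_p)$ such that:
\begin{enumerate}
\item $F_p$ is a finite subset of $C$;
\item $f_p$ is a finite injective length-preserving partial function from $T_0 \res F_p$ to $T_1 \res F_p$;
\item if $(s,t) \in f_p$ and $\gamma \in F_p \cap |s|$, then $(s \res \gamma, t \res \gamma) \in f_p$.
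\end{enumerate}
The ordering is coordinatewise reverse inclusion. If $T$ is Aronszajn, $U$ is a subtree of $T$, and $S \subseteq \w$, let $\mathbb E(S,U,C)$ be the suborder of $\mathbb I(T,U,C)$ consisting of those $p$ which also satisfy:
\begin{enumerate}
\item[(4)] $e_S(s) = e_S(t)$ for all $(s,t) \in f_p$;
\item[(5)] $f_p$ is $<_S$-increasing on each level.
\end{enumerate}
\end{definition}

For a condition $p$ and an ordinal $\xi$, write $p \res \xi$ for the part of $p$ below level $\xi$.

\begin{lemma}\label{IEbroad}
The forcings $\mathbb I(T_0,T_1,C)$ and $\mathbb E(S,U,C)$ are broad.
\end{lemma}

\begin{proof}
We treat both together, placing in square brackets what is needed only for $\mathbb E(S,U,C)$. Let $M$ contain the parameters, so that $\delta := M \cap \w$ is in $C$. For $p \in M$, let $q := (F_p \cup \{\delta\}, f_p)$. Suppose that $Z \in M$, $r \le q$, and $(r,\beta) \in Z$ with $\beta \ge \delta$.

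List the pairs of $f_r$ on level $\delta$ as $(s_k,t_k)$ for $k < n$. Fix $\gamma < \delta$ above $F_r \cap \delta$ such that the nodes $s_k \res \gamma$ are distinct and the nodes $t_k \res \gamma$ are distinct [and $v_k := D(s_k,t_k) \subseteq \gamma$ for all $k$]. Let $H$ be the set of $\xi > \gamma$ for which there is $(r_\xi,\alpha_\xi) \in Z$ such that:
\begin{itemize}
\item $\alpha_\xi \ge \xi$, $\xi \in F_{r_\xi}$, and $r_\xi \res \xi = r \res \delta$;
\item the pairs of $f_{r_\xi}$ on level $\xi$ can be listed as $(s^\xi_k,t^\xi_k)$ for $k < n$, where $s^\xi_k \res \gamma = s_k \res \gamma$ and $t^\xi_k \res \gamma = t_k \res \gamma$ [and $t^\xi_k = s^\xi_k + v_k$].
\end{itemize}
Then $H \in M$ and $\delta \in H$, so $H$ is uncountable. Choose the sequence of witnesses in $M$. By Lemma \ref{incomp}, there is an uncountable $I \subseteq H$ in $M$ such that for all $\xi \in I$ and $k < n$, $s^\xi_k$ is incomparable with $s_k$ and $t^\xi_k$ is incomparable with $t_k$. Let $A := \{ \alpha_\xi : \xi \in I \}$, which is uncountable and in $M$.

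If $\xi \in I$ and $\alpha_\xi < \delta$, then $\xi < \delta$ and $r_\xi \in M$. It suffices to show that in this case $(F_r \cup F_{r_\xi}, f)$ is a condition, where
$$
f := f_r \cup f_{r_\xi} \cup \{ (s_k \res \eta, t_k \res \eta) : k < n, \ \eta \in F_{r_\xi} \setminus \xi \}.
$$
Call the pairs in the last set \emph{new}. Clearly $f$ is closed under restrictions. [Since $\pi_S(v_k) = 0$ and $v_k \subseteq \gamma$, the new pairs satisfy (4).] It remains to consider distinct pairs $(s,t)$ and $(s',t')$ of $f$ on the same level, where the first is new. We must show that $s \ne s'$ and $t \ne t'$ [and that $s <_S s'$ iff $t <_S t'$].

Each of these pairs agrees below $\gamma$ with exactly one $(s_k,t_k)$. If the two indices are different, the conclusion follows from the corresponding fact about $f_r$ on level $\delta$. If both are equal to $k$, then $(s,t)$ is a restriction of $(s_k,t_k)$ and $(s',t')$ extends $(s^\xi_k,t^\xi_k)$. So $s \ne s'$ and $t \ne t'$ by the choice of $I$. [Moreover $t_k = s_k + v_k$, $t^\xi_k = s^\xi_k + v_k$, and $v_k \subseteq \gamma \le \Delta(s_k,s^\xi_k)$. As $\pi_S(v_k) = 0$, the orientations agree by (\ref{orient}).]
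\end{proof}

\begin{lemma}\label{Idense}
For normal Aronszajn trees $T_0$ and $T_1$, there are a club $C$ and $\w$ many dense subsets of $\mathbb I(T_0,T_1,C)$ such that any filter meeting them yields a club isomorphism of $T_0$ and $T_1$.
\end{lemma}

\begin{proof}
Choose $C$ so that for $\gamma \in C$, every node of either tree below level $\gamma$ has infinitely many extensions on level $\gamma$. Any member of $C$ above $F_p$ can be added to $F_p$. Any node with length in $F_p$ can be added to the domain or range of $f_p$, by adding its restrictions to the levels in $F_p$ in increasing order and choosing an unused partner each time. So a suitable filter yields an unbounded set $E \subseteq C$ and an isomorphism from $T_0 \res E$ onto $T_1 \res E$.

To make $E$ closed, consider $\gamma \in C$ and a condition $p$. If adding to $f_p$ the restrictions to $\gamma$ of its pairs above level $\gamma$ results in an injective function, then some extension of $p$ puts $\gamma$ into $E$. Otherwise there are $(s,t), (s',t') \in f_p$ above level $\gamma$ such that exactly one of the equations $s \res \gamma = s' \res \gamma$ and $t \res \gamma = t' \res \gamma$ holds. The same is then true with $\gamma$ replaced by any large enough $\eta < \gamma$, and no condition compatible with $p$ has such an $\eta$ in its first coordinate. So densely many conditions ensure that $\gamma$ is either in $E$ or not a limit point of $E$.
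\end{proof}

\begin{lemma}\label{Edense}
Suppose that $S$ is alternating and $U$ is a pruned subtree of $T$. Then there are a club $C$ and $\w$ many dense subsets of $\mathbb E(S,U,C)$ such that any filter meeting them yields an $S$-embedding of $T$ into $U$.
\end{lemma}

\begin{proof}
Let $C$ be a club of ordinals of the form $M \cap \w$, where $S, U \in M$. We claim that each $\gamma = M \cap \w$ in $C$ satisfies:
\begin{itemize}
\item[(A)] every $u \in U$ with $|u| < \gamma$ has extensions in $U(\gamma)$ with either value of $e_S$;
\item[(B)] if $u \in U$ and $|u| < \gamma$, then the extensions of $u$ in $U(\gamma)$ have no $<_S$-largest and no $<_S$-smallest element.
\end{itemize}
For (A), apply Lemma \ref{both}(1) in $M$ to the subtree of nodes of $U$ comparable with $u$. For (B), let $K$ be the set of $t \in U$ which are $<_S$-largest among the extensions of $u$ in $U(|t|)$. Since $U$ is pruned, $K$ is a chain, so it is countable. As $K \in M$, it has no member on level $\gamma$. The argument for smallest elements is the same.

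Fix such $u$ and $\gamma$, and suppose that $t_0 <_S t_1$ are extensions of $u$ in $U(\gamma)$. By (B), there is $t \in U(\gamma)$ with $t_0 <_S t$ and $\Delta(t_0,t) > \Delta(t_0,t_1)$. Every extension of $t \res (\Delta(t_0,t)+1)$ in $U(\gamma)$ lies strictly between $t_0$ and $t_1$, and by (A) both values of $e_S$ occur among them. So the extensions of $u$ in $U(\gamma)$ form a linear order without endpoints in which each value of $e_S$ occurs densely.

Again any member of $C$ above $F_p$ can be added to $F_p$. So it suffices to show that if $\gamma \in F_p$ and $s \in T(\gamma) \setminus \dom(f_p)$, then $s$ can be added to the domain without changing $F_p$. We argue by induction on the size of $F_p \cap \gamma$. If this set is empty, let $\eta := 0$ and $u := \emptyset$. Otherwise let $\eta$ be its maximum, arrange that $s \res \eta \in \dom(f_p)$, and let $u := f_p(s \res \eta)$. By the previous paragraph, there is $t \in U(\gamma)$ extending $u$, with $e_S(t) = e_S(s)$, which compares with $f_p(s')$ as $s$ does with $s'$ for all $s' \in \dom(f_p) \cap T(\gamma)$ extending $s \res \eta$. For the other $s' \in \dom(f_p) \cap T(\gamma)$, both comparisons are decided on level $\eta$, where they agree. Hence $(F_p, f_p \cup \{(s,t)\})$ is a condition.
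\end{proof}

The third forcing protects alternating sets from c.c.c.\ forcings. The strategy of obtaining Martin's axiom by adding explicit obstructions to the harmful c.c.c.\ forcings is due to Abraham-Shelah \cite{AS81}.

\begin{definition}
Let $S \subseteq \w$ and let $E \subseteq \w$ be a club. A partial function $g$ from $\w$ to $\omega$ is an \emph{$(S,E)$-coloring} if whenever $\xi < \eta$ and $g(\xi) = g(\eta)$, there is $\gamma \in E \cap \xi$ with $c_S(\gamma,\xi) \ne c_S(\gamma,\eta)$. Let $\mathbb K(S,E)$ be the set of finite $(S,E)$-colorings, ordered by reverse inclusion.
\end{definition}

Any ordinal can be added to the domain of a condition by giving it an unused color. So a filter meeting $\w$ many dense sets yields a total $(S,E)$-coloring.

\begin{lemma}\label{Kbroad}
If $S$ is alternating, then $\mathbb K(S,E)$ is broad.
\end{lemma}

\begin{proof}
Let $S, E \in M$ and $\delta := M \cap \w$. We take $q := p$. Suppose that $Z \in M$ and $(r,\beta) \in Z$ with $\beta \ge \delta$. List $\dom(r) \setminus \delta$ as $\eta_k$ for $k < n$, and let $v_k := D(b_\delta,b_{\eta_k})$. Fix $\gamma_0 \in E \cap \delta$ above $\dom(r) \cap \delta$ and above every $v_k$. Let $H$ be the set of $\xi > \gamma_0$ such that $b_\xi \res \gamma_0 = b_\delta \res \gamma_0$ and for some $(r_\xi,\alpha_\xi) \in Z$:
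\begin{itemize}
\item $\alpha_\xi \ge \xi$ and $r_\xi \res \xi = r \res \delta$;
\item $\dom(r_\xi) \setminus \xi$ can be listed as $\eta^\xi_k$ for $k < n$, where $D(b_\xi,b_{\eta^\xi_k}) = v_k$.
\end{itemize}
As before, $H \in M$ is uncountable, and we choose the witnesses in $M$.

Apply Lemma \ref{both}(1) in $M$ to the subtree generated by $\{ b_\xi : \xi \in H \}$. We get $\gamma_1 \in E \cap \delta$ above $\gamma_0$ such that $e_S$ takes both values on level $\gamma_1$ of this subtree. Choose $z$ on that level with $e_S(z) \ne c_S(\gamma_1,\delta)$. Then $I := \{ \xi \in H : z \subsetneq b_\xi \}$ is uncountable and in $M$. Let $A := \{ \alpha_\xi : \xi \in I \}$.

Consider $\xi \in I$ with $\alpha_\xi < \delta$, so that $r_\xi \in M$. For $m < 2$ we have $c_S(\gamma_m,\xi) + c_S(\gamma_m,\delta) = m$. By (\ref{flip}), for all $k, l < n$,
$$
c_S(\gamma_m,\eta^\xi_k) + c_S(\gamma_m,\eta_l) = m + \pi_S(v_k) + \pi_S(v_l),
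$$
and this equals $1$ for one of the two values of $m$. Hence $r \cup r_\xi$ is a condition.
\end{proof}

\begin{lemma}\label{ccc}
Suppose that there is a total $(S,E)$-coloring for every club $E$. Then $S$ is alternating in every c.c.c.\ forcing extension.
\end{lemma}

\begin{proof}
Suppose that in such an extension $A$ and $B$ are uncountable and $c_S(\alpha,\beta)$ is constant for $\alpha \in A$ and $\beta \in B$ with $\alpha < \beta$. By the c.c.c., there is a ground model club $E$ consisting of limit points of $A$. Let $g$ be a total $(S,E)$-coloring. For each $\xi$ choose $\beta_\xi \in B$ above $\xi$. By Lemma \ref{press}, there are $\xi < \eta$ with $g(\xi) = g(\eta)$ and $D(b_\xi,b_{\beta_\xi}) = D(b_\eta,b_{\beta_\eta})$. Fix $\gamma \in E \cap \xi$ with $c_S(\gamma,\xi) \ne c_S(\gamma,\eta)$. Then the finite set
$$
w := D(b_\xi,b_\eta) \cap \gamma = D(b_{\beta_\xi},b_{\beta_\eta}) \cap \gamma
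$$
satisfies $\pi_S(w) = 1$. Choose $\alpha \in A \cap \gamma$ with $w \subseteq \alpha$. By (\ref{flip}), $c_S(\alpha,\beta_\xi) \ne c_S(\alpha,\beta_\eta)$, which is a contradiction.
\end{proof}

We can now construct the model of Theorem \ref{model}. By $\Diamond$, fix a coherent sequence whose tree $T$ is Suslin. (This is the standard construction, in which $b_\delta$ is chosen at each limit stage so that all of its finite modifications extend members of the guessed maximal antichain.) By Lemma \ref{suslin}, every member of $\mathcal A$ is alternating. In any extension, call a forcing \emph{acceptable} if it is proper and forces that every member of the ground model family $\mathcal A$ is alternating.

Define a countable support iteration $\langle \p_\mu : \mu \le \omega_2 \rangle$ as follows. At stage $\mu$ a bookkeeping function provides a name for a partial order on a subset of $\w$. We force with it if it is acceptable, and otherwise do nothing. Let $V_\mu$ denote the extension by $\p_\mu$, and let $V^* := V_{\omega_2}$. By \textsf{GCH} and standard facts \cite[Section 2]{Abraham}, the iteration is proper and $\omega_2$-c.c., $2^{\w} = \omega_2$ in $V^*$, and every subset of $\w$ in $V^*$ lies in $V_\mu$ for some $\mu < \omega_2$. We arrange the bookkeeping so that every partial order on a subset of $\w$ in $V^*$ is considered at cofinally many stages. By Lemma \ref{iterate} and induction, every member of $\mathcal A$ is alternating in $V_\mu$ for all $\mu \le \omega_2$. In particular (a) holds, and $T$ is Aronszajn in all of these models.

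The bookkeeping gives the following statement in $V^*$.
\begin{itemize}
\item[($*$)] If $\q$ has size at most $\w$ and is acceptable in $V_\mu$ for all large enough $\mu < \omega_2$, then for any $\w$ many dense subsets of $\q$ there is a filter meeting them.
\end{itemize}
Consider a forcing in $V^*$ of the form $\mathbb I(T_0,T_1,C)$, $\mathbb E(S,U,C)$, or $\mathbb K(S,E)$, where $S \in \mathcal A$. It has size $\w$, and for all large enough $\mu$ its parameters lie in $V_\mu$ and define the same forcing there. By Lemmas \ref{IEbroad}, \ref{Kbroad}, and \ref{broad}, it is acceptable in $V_\mu$. So ($*$) applies to it. By Lemmas \ref{Idense} and \ref{Edense}, any two normal Aronszajn trees are club isomorphic in $V^*$, and (b) holds. Moreover, in $V^*$ there is a total $(S,E)$-coloring for every $S \in \mathcal A$ and every club $E$.

Finally, let $\q$ be a c.c.c.\ forcing in $V^*$ on a subset of $\w$, and suppose that $\q \in V_\mu$. Then $\q$ is c.c.c.\ in $V_\mu$, and we claim that it is acceptable there. Otherwise some $q \in \q$ forces over $V_\mu$ that some $S \in \mathcal A$ is not alternating. Let $G$ be $\q$-generic over $V^*$ with $q \in G$. Then $G$ is also generic over $V_\mu$, and the witnesses in $V_\mu[G]$ show that $S$ is not alternating in $V^*[G]$. This contradicts Lemma \ref{ccc} applied in $V^*$. So ($*$) applies to all c.c.c.\ forcings of size at most $\w$, and therefore $\MA_{\w}$ holds in $V^*$. Since $2^{\w} = \omega_2$, it follows that $2^\omega = \omega_2$ and Martin's axiom holds. Theorems \ref{model} and \ref{main} are proved.

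\end{document}
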